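\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\newcommand{\PP}{{\mathbb P}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\sep}{\mathrm{sep}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}

\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Theorem}[Proposition]{Theorem}
\newtheorem{Lemma}[Proposition]{Lemma}
\newtheorem{Corollary}[Proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[Proposition]{Remark}

\renewcommand{\theenumi}{\roman{enumi}}

\begin{document}

\title[Transferring $4$-covers]{Transferring $4$-covers between congruent elliptic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Starting from a $4$-cover of an elliptic curve $E$ given by a pair of
quadrics, Bruin and Fisher found equations in $\PP^5$ for the
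corresponding $4$-cover of every elliptic curve $4$-congruent to $E$,
and for the two K3-surfaces that these covers sweep out.

We give a short proof of their theorem. We read the coordinates on
$\PP^5$ as the entries of a $4\times4$ matrix with zero diagonal,
symmetric for direct congruences and alternating for reverse ones.
A single argument then handles both cases. It needs no theta groups,
no covariants or contravariants, and no computer algebra.
\end{abstract}

\maketitle

\section{Introduction}

An \emph{$n$-congruence} between elliptic curves $E$ and $E'$ over a
field $k$ is a Galois equivariant isomorphism
$\sigma\colon E[n]\to E'[n]$. It carries a class $\xi\in H^1(k,E[n])$
to a class $\sigma_*\xi$, and so turns an $n$-cover of $E$ into an
$n$-cover of $E'$. When the new cover has a rational point, the old one
is \emph{visible} in an abelian surface isogenous to $E\times E'$; see
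\cite{CM,Mazur}, and \cite{Fisher2,Naccarato} for recent work. To decide
whether this happens, one wants equations for the new cover as
$(E',\sigma)$ varies.

Bruin and Fisher \cite{BF} solved this problem for $n=4$, when $\xi$ is
represented by a quadric intersection $D\subset\PP^3$. A $4$-congruence
is \emph{direct} if it preserves the Weil pairing, and \emph{reverse}
otherwise. For each type they wrote down a family of curves of degree
$8$ in $\PP^5$, and showed that these are the required covers
\cite[Theorems 6.7 and 7.7]{BF}. Each family sweeps out an intersection
of three quadrics with $16$ singular points, which is a model for a
twist of Shioda's modular surface \cite[Corollaries 6.8 and 7.8]{BF}.

Their proof begins with a different family, the covers having the same
theta group as $D$, which they obtain from the invariant theory in
\cite{Hessian}. They correct this family by a class in $H^1(k,E[2])$,
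and compare with an explicit model of Shioda's surface to control the
action of $E[4]$. The reverse case calls for dual theta groups,
contravariants, and a second correction, found by matching two explicit
quadric intersections. Several steps rest on symbolic calculations.

In this article we prove the same results, for the same equations,
without the auxiliary family. Write the coordinates on $\PP^5$ as
$y_{ij}=\pm y_{ji}$, where $i\ne j$ run over the four singular quadrics
containing $D$. The proof has three steps.
\begin{enumerate}
\item The linear relation between any three binary linear forms gives
the three quadrics.
\item The group $E[4]$ acts on $D\subset\PP^3$ by monomial matrices.
Their tensor squares act on the $y_{ij}$, for either sign, and translate
every curve in the family. This produces the congruences.
\item The fibre of a cover above $0$ determines its class. On that fibre
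only three of the six coordinates are non-zero, and they form a
triangle. Reversing a triangle changes all three signs or none, so
symmetric and alternating matrices give the same torsor.
\end{enumerate}
The parametrisation of the curves $4$-congruent to $E$, due to
Silverberg \cite{Silverberg} and to Bruin and Doerksen \cite{BD}, is an
input in \cite{BF}. Here it comes out of the proof.

The equations, the identity in Lemma~\ref{L:bracket}, and the idea of
examining the fibre above $0$ all come from \cite{BF}. So does the map
$(x_i)\mapsto(x_ix_j)$, whose geometry on $\PP^3$ is also used in
\cite[Proposition 5.1]{Fisher2}. Over an algebraically closed field, the
model of Shioda's surface by three diagonal quadrics is well known; see
\cite{BH}, \cite[Lemma 3.15.1]{Hunt} and \cite[(2.9)]{Shimada}. What we
add is the uniform choice of coordinates, and steps (ii) and (iii).

\subsection{Outline of the article}
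Section~\ref{S:prelim} lists the classical facts that we use. No result
of \cite{BF} is assumed. In Section~\ref{S:eqns} we write down the
curves and check that they are $4$-covers. The main results are
Theorem~\ref{T:main}, which identifies their classes, and
Corollary~\ref{C:surface}, which describes the surfaces.
Section~\ref{S:example} contains an example. The invisible elements of
Tate--Shafarevich groups in \cite[Section 9]{BF} were found by computing
with these same equations, and we do not repeat those computations.

\section{Preliminaries}\label{S:prelim}

\subsection{Notation}
The field $k$ has characteristic different from $2$ and $3$. Points are
geometric unless a field is named. Throughout, $(i,j,r,s)$ is an
\emph{even} permutation of $(1,2,3,4)$, so that $i$ and $j$ determine
$r$ and $s$. Given linear forms $\ell_1,\dots,\ell_4$ in $X,Z$, we write
$[ij]$ for the determinant of $\ell_i$ and $\ell_j$. Cramer's rule gives
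\begin{equation}\label{cramer}
\sum_{j\ne i}[rs]\,\ell_j=0\qquad(i=1,\dots,4).
\end{equation}

\subsection{Covers and modular curves}
An \emph{$n$-cover} of $E$ is a morphism $\pi\colon D\to E$ that becomes
isomorphic to $[n]\colon E\to E$ over $k^\sep$. Then $D$ is a torsor
under $E$, and $\pi^{-1}(0)$ is a torsor under $E[n]$. The class of the
latter in $H^1(k,E[n])$ is the \emph{class} of the cover, and determines
it up to isomorphism \cite[Section 1]{CFOSS}.

We attach the sign $+$ to direct congruences and the sign $-$ to reverse
ones. The pairs $(E',\sigma)$ of a given sign have a fine moduli space
$Y_E^\pm(4)$. Its completion $X_E^\pm(4)$ is a twist of $X(4)$, so it is
a smooth, geometrically irreducible curve, with $6$ cusps, of degree
$24$ over the $j$-line \cite{KM}. For $\xi\in H^1(k,E[4])$, the
\emph{twisted Shioda surface} $S^\pm_{E,\xi}(4)\to X_E^\pm(4)$ is the
minimal regular model of the $4$-cover of the universal curve with class
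$\sigma_*\xi$.

\subsection{Quadric intersections}\label{S:qi}
The following is standard in $2$- and $4$-descent; see \cite{AKM,MSS}.
Let $F=k[\theta]$ be an \'etale algebra of degree $4$, and let
$\alpha\in F^\times$. Subscripts $1,\dots,4$ denote the conjugates of an
element of $F$. Put $\ell=\alpha(X-\theta Z)$, so that
$[ij]=\alpha_i\alpha_j(\theta_i-\theta_j)\ne0$, and write
\[
N_{F/k}(\alpha(x-\theta))=g(x)=ax^4+bx^3+cx^2+\cdots.
\]
The curve $C\colon Y^2=\ell_1\ell_2\ell_3\ell_4$ is a $2$-cover of its
Jacobian $E\colon y^2=f(x)=x^3+Ax+B$, and its fibre above $0$ is
$\{Y=0\}$. The three roots of $f$ are
\[
\varphi_{ij}=\varphi_{rs}=c/12-a(\theta_i\theta_j+\theta_r\theta_s)/4.
\]
Equivalently, they have sum zero and satisfy
\begin{equation}\label{roots}
4(\varphi_{is}-\varphi_{ir})=[ij][rs].
\end{equation}
This second description is valid for any binary quartic with distinct
factors. It shows that $\delta=f'(\varphi_{ij})[ij][rs]$ does not depend
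on $(i,j,r,s)$, and that $\delta^2$ is the discriminant $\Delta$ of $E$.

The equations
\begin{equation}\label{D}
\ell_i=x_i^2,\qquad Y=x_1x_2x_3x_4
\end{equation}
define a smooth curve $D\subset\PP(F)=\PP^3$ and a morphism $D\to C$.
The curve is cut out by any two of the quadrics
$Q_i=\sum_{j\ne i}[rs]\,x_j^2$. The composite $D\to C\to E$ is a
$4$-cover, on which $E[2]$ acts by changing an even number of the signs
of the $x_i$. We write $\xi$ for its class and $\Phi$ for its fibre
above $0$. Exactly one $x_i$ vanishes at each point of $\Phi$, and none
vanishes elsewhere on $D$.

Every smooth quadric intersection in $\PP^3$ has the form \eqref{D}, as
one sees by taking the vertices of the four singular quadrics in its
pencil as coordinate points.

\section{Equations for the covers}\label{S:eqns}

\subsection{The intermediate $2$-covers}
Let $M$ be the \'etale algebra, of degree $6$, of unordered pairs
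$\{\theta,\tilde\theta\}$ of distinct roots of $g$. It contains the
cubic algebra $L=k[\varphi]$, where $\varphi$ has conjugates
$\varphi_{ij}$. Following \cite{BF}, we put
\begin{gather*}
\mu=-g''(\theta)/24,\qquad \lambda=\theta\mu+g'(\theta)/4,\qquad
\ell^t=\alpha\bigl((t+\mu)X-(\theta t+\lambda)Z\bigr),\\
q=t^2-2\varphi t-2\varphi^2-A,\qquad d=N_{L/k}(q),\qquad \nu=d/q.
\end{gather*}
Note that $q_{ij}=q_{rs}$ and $\nu_{ij}=\nu_{rs}$. Near $t=\infty$ we
replace $\ell^t$ and $q$ by $\ell^t/t$ and $q/t^2$, which only rescales
$X,Y,Z$ in what follows. Thus $\ell^t=\ell$ and $q=\nu=1$ at $t=\infty$.
Let $U=\{d\ne0\}\subset\PP^1$, and let $[ij]_t$ be the determinant of
$\ell_i^t$ and $\ell_j^t$.

\begin{Lemma}\label{L:bracket}
We have $[ij]_t=q_{ij}\,[ij]$.
\end{Lemma}

\begin{proof}
Let $h_i,h_j$ be the values of $a(x-\theta_r)(x-\theta_s)/4$ at
$\theta_i,\theta_j$. Then
$\theta_it+\lambda_i=\theta_i(t+\mu_i)+(\theta_i-\theta_j)h_i$, and
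likewise with $i$ and $j$ exchanged. Hence
\begin{align*}
[ij]_t/[ij]&=(t+\mu_i)(t+\mu_j)+h_i(t+\mu_j)+h_j(t+\mu_i)\\
&=(t+\mu_i+h_i)(t+\mu_j+h_j)-h_ih_j.
\end{align*}
By \eqref{roots} we have $h_ih_j=f'(\varphi_{ij})$. Also
$\mu_i+h_i=-\varphi_{ij}$. Indeed, neither side changes when the roots
of $g$ are translated, and when $\theta_i=0$ both equal
$-c/12+a\theta_r\theta_s/4$. In the same way $\mu_j+h_j=-\varphi_{ij}$.
So the ratio is $(t-\varphi_{ij})^2-f'(\varphi_{ij})=q_{ij}$.
\end{proof}

From now on $K$ is any extension of $k$, and $t\in U(K)$. By the lemma,
\[
C_t^+\colon Y^2=N_{F/k}(\ell^t)\qquad\text{and}\qquad
C_t^-\colon Y^2=\Delta\,N_{F/k}(\ell^t)
\]
are smooth curves. They are $2$-covers of their Jacobians $E_t^+$ and
$E_t^-$, and $E_t^-$ is the quadratic twist of $E_t^+$ by $\Delta$.

\begin{Remark}
Let $\psi(t)=t^4-2At^2-8Bt+A^2$, so that $q^2=\psi(t)-4f(t)\varphi$.
Consider the linear forms $4(\psi(t)Z-4f(t)X)$ and $X-\varphi_{1j}Z$ for
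$j=2,3,4$. For these, the right hand side of \eqref{roots} with $i=1$ is
$4q_{1j}^2(\varphi_{1s}-\varphi_{1r})=[1j]_t[rs]_t$. So for $t\ne\infty$
the curve $E_t^+$ is $y^2=(\psi(t)-4f(t)x)f(x)$. Up to scaling $y$, this
is the curve $E_t$ of \cite[Lemma 6.1]{BF}.
\end{Remark}

\subsection{The curves of degree $8$}
Let $m$ be a general element of $M$. The equations of Bruin and Fisher,
in the direct and reverse cases respectively, are
\begin{align}
\ell^t\tilde\ell^t&=\nu\,m^2,& Y&=\nu\,N_{M/L}(m),\label{BF+}\\
\ell^t\tilde\ell^t&=\nu\,\Delta(\theta-\tilde\theta)^2m^2,&
Y&=\frac{\nu\,\Delta^2}{af'(\varphi)}\,N_{M/L}(m).\label{BF-}
\end{align}
In each line the formula for $Y$ comes from taking the norm to $L$ of
the first equation, and extracting a square root of the resulting
expression for $Y^2$ on $C_t^\pm$. We expand in bases for $M$ and $L$,
and eliminate $X^2,XZ,Z^2,Y$ linearly. The remaining quadrics define a
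subscheme $\D_t^\pm\subset\PP(M)=\PP^5$ over $K$.

Put $y_{ij}=m_{ij}$ in the direct case, and
$y_{ij}=\delta(\theta_i-\theta_j)m_{ij}$ in the reverse case. This
identifies $\PP(M)$ with the projective space $\PP^\pm$ of $4\times4$
matrices satisfying
\[
y_{ii}=0,\qquad y_{ji}=\pm y_{ij}.
\]
A Galois element $\rho$ permutes the indices, and acts on $\PP^\pm$ by
$(\rho y)_{\rho(i)\rho(j)}=\rho(y_{ij})$, since the sign of $\delta$ is
a common factor. In other words, $\PP^\pm$ is a linear subspace of
$\PP(F\otimes F)$ over $k$. With $\delta^+=1$ and $\delta^-=\delta$,
both \eqref{BF+} and \eqref{BF-} become
\begin{equation}\label{uniform}
\ell_i^t\ell_j^t=\nu_{ij}\,y_{ij}^2,\qquad
Y=\delta^\pm\nu_{ij}\,y_{ij}y_{rs}.
\end{equation}
Eliminating $Y$ leaves
\begin{equation}\label{fibre}
\nu_{12}\,y_{12}y_{34}=\nu_{13}\,y_{13}y_{42}=\nu_{14}\,y_{14}y_{23}.
\end{equation}

\begin{Lemma}\label{L:net}
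Eliminating $X^2,XZ,Z^2$ from the first equations in \eqref{uniform}
leaves a $3$-dimensional space of quadrics, independent of $t$. It is
spanned by
\[
R_i=\sum_{j\ne i}[rs]\,y_{ij}^2\qquad(i=1,\dots,4).
\]
\end{Lemma}

\begin{proof}
The six products $\ell_i^t\ell_j^t$ span the binary quadratic forms, so
the space has dimension $3$. It contains $R_i$, because
Lemma~\ref{L:bracket} and \eqref{cramer} give
\begin{equation}\label{dR}
d\,R_i=\sum_{j\ne i}[rs]_t\,\nu_{ij}\,y_{ij}^2
=\ell_i^t\sum_{j\ne i}[rs]_t\,\ell_j^t=0.
\end{equation}
The $R_i$ span a space of dimension $3$, because for any scalars $b_i$
\begin{equation}\label{comb}
\sum_i b_iR_i=\sum_{i<j}(b_i-b_j)[rs]\,y_{ij}^2.
\end{equation}
\end{proof}

Let $S^\pm\subset\PP^\pm$ be defined by the $R_i$. Then $\D_t^\pm$ is
cut out on $S^\pm$ by \eqref{fibre}.

To a point $y\in S^\pm$ we attach the graph on $\{1,2,3,4\}$ with an
edge $ij$ whenever $y_{ij}\ne0$. Since $R_i(y)=0$, no vertex lies on
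exactly one edge. So the graph either is a triangle with an isolated
vertex, or contains a $4$-cycle. Let $\Phi^\pm$ be the set of points of
the first kind. If $i$ is the isolated vertex, then $R_j,R_r,R_s$ reduce
to binomials with sum zero, which prescribe non-zero values for the
ratios of $y_{jr}^2,y_{rs}^2,y_{sj}^2$. This gives $4$ points for each
$i$, so $\#\Phi^\pm=16$.

All three terms of \eqref{fibre} vanish on $\Phi^\pm$, so
$\Phi^\pm\subset\D_t^\pm$ for every $t$. At any other point of
$\D_t^\pm$ the $4$-cycle makes one term non-zero, and then all six
coordinates are non-zero.

\begin{Proposition}\label{P:cover}
The scheme $\D_t^\pm$ is a smooth curve of genus $1$ and degree $8$.
The equations \eqref{uniform} define a morphism $\D_t^\pm\to C_t^\pm$
over $K$, making $\D_t^\pm$ a $4$-cover of $E_t^\pm$. Its fibre above
$0$ is $\Phi^\pm$.
\end{Proposition}

\begin{proof}
We work over $K^\sep$. In the coordinates
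\begin{equation}\label{coords}
(y_{12}:y_{34}:y_{13}:y_{42}:y_{14}:y_{23})
\end{equation}
the schemes $\D_t^+$ and $\D_t^-$ have the same equations. Let
$\iota\colon\D_t^+\to\D_t^-$ be the resulting isomorphism.

Define $D_t\subset\PP^3$ and $Q_i^t$ as in Section~\ref{S:qi}, with
$\ell^t$ in place of $\ell$. Choose square roots
$\sqrt{\nu_{ij}}=\sqrt{\nu_{rs}}$, and put
$z_{ij}=\sqrt{\nu_{ij}}\,y_{ij}$ on $\PP^+$. The map $z_{ij}=x_ix_j$ is
an isomorphism from $\{x_1x_2x_3\ne0\}\subset\PP^3$ to
\[
\{z_{12}z_{34}=z_{13}z_{24}=z_{14}z_{23},\quad z_{12}z_{13}z_{23}\ne0\},
\]
with inverse $(z_{12}z_{13}:z_{12}z_{23}:z_{13}z_{23}:z_{12}z_{34})$.
By the first equality in \eqref{dR} it pulls back $d\,R_i$ to
$x_i^2Q_i^t$. So it identifies the parts of $D_t$ and $\D_t^+$ in these
open sets. The same holds for the other three triples of indices, and
the four open sets cover $D_t$ and $\D_t^+$. We obtain an isomorphism
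$\beta\colon D_t\to\D_t^+$. It is given by quadrics with no common zero
on $D_t$, so the degree is $8$.

Given $y$, the equations \eqref{uniform} determine $\pm(X,Z)$ and $Y$.
At $\beta(x)$, or at $\iota\beta(x)$, the solution is $\ell_i^t=x_i^2$
and $Y=\delta^\pm x_1x_2x_3x_4$. So they define a morphism
$\D_t^\pm\to C_t^\pm$ which, after rescaling $Y$, is the map
$D_t\to C_t^+$ of \eqref{D}. It is defined over $K$ because \eqref{BF+}
and \eqref{BF-} are. Hence $\D_t^\pm$ is a $4$-cover of $E_t^\pm$, and
its fibre above $0$ is $\{Y=0\}=\Phi^\pm$.
\end{proof}

\section{Identifying the cohomology class}\label{S:class}

Let $T\in E[4]$. Since $D$ has degree $4$, translation by $T$ preserves
the class of a plane section, and so extends uniquely to $\PP^3$. This
gives an action of $E[4]$ on $\PP^3$, defined over $k$. The plane
$x_i=0$ meets $D$ in the fibre above the point $\ell_i=0$ of $C$.
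Translation by $2T$ permutes these four points of $C$, trivially if
$2T=0$ and by a double transposition otherwise. Call this permutation
$\tau$. Then $(Tx)_i=\gamma_i\,x_{\tau(i)}$ for some scalars $\gamma_i$.

The induced action on $\PP(F\otimes F)$ is also defined over $k$. It
preserves $\PP^+$ and $\PP^-$, and on both it is given by
\begin{equation}\label{action}
(Ty)_{ij}=\gamma_i\gamma_j\,y_{\tau(i)\tau(j)}.
\end{equation}

\begin{Lemma}\label{L:action}
The action \eqref{action} restricts to a free action of $E[4]$ on
$\D_t^\pm$.
\end{Lemma}

\begin{proof}
By Lemma~\ref{L:net} with $t=\infty$, the span of the $R_i$ consists of
those forms $\sum c_{ij}y_{ij}^2$ for which $\sum c_{ij}x_i^2x_j^2$
vanishes on $D$. As $T$ preserves $D$, it preserves this span, and hence
$S^\pm$. Since
\[
y_{ij}y_{rs}=y_{ji}y_{sr}=y_{rs}y_{ij}=y_{sr}y_{ji},
\]
it multiplies each term of \eqref{fibre} by
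$\gamma_1\gamma_2\gamma_3\gamma_4$. So $T$ preserves $\D_t^\pm$.

The group $E[2]$ acts by even sign changes of the $x_i$. These have no
fixed points on $D_t$, and they commute with $\beta$ and $\iota$. So
$E[2]$ acts freely on $\D_t^\pm$. Then so does $E[4]$, because a
non-trivial stabiliser would contain a point of order $2$.
\end{proof}

An automorphism of a genus $1$ curve without fixed points is a
translation. So $T$ acts on $\D_t^\pm$ as translation by a point
$\sigma_t^\pm(T)$ of $E_t^\pm$. The homomorphism
\[
\sigma_t^\pm\colon E[4]\to E_t^\pm[4]
\]
is injective and defined over $K$. It is therefore a $4$-congruence.

\begin{Theorem}[Bruin--Fisher]\label{T:main}
Let $D\to E$ be the $4$-cover \eqref{D}, with class $\xi$. Let
$\D_t^\pm\to C_t^\pm\to E_t^\pm$ be the $4$-covers of degree $8$ in
$\PP^5$ defined by \eqref{BF+} and \eqref{BF-}.
\begin{enumerate}
\item When $E[4]$ and $E_t^\pm[4]$ are identified by $\sigma_t^\pm$, the
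fibres of $D$ and $\D_t^\pm$ above $0$ are isomorphic torsors. Thus
$\D_t^\pm$ has class $(\sigma_t^\pm)_*\xi$.
\item The congruence $\sigma_t^+$ is direct, and $\sigma_t^-$ is reverse.
\item The map $t\mapsto(E_t^\pm,\sigma_t^\pm)$ is an isomorphism
$U\to Y_E^\pm(4)$. In particular, every pair $(E',\sigma)$ over $K$
arises, up to isomorphism, from exactly one sign and one $t\in U(K)$.
\end{enumerate}
\end{Theorem}

\begin{proof}
(i) Let $x\in\Phi$, with $x_i=0$. Send it to the point $y\in\PP^\pm$
whose $i$th row is zero, and which has
\[
y_{jr}=x_jx_r,\qquad y_{rs}=x_rx_s,\qquad y_{sj}=x_sx_j.
\]
Then $y_{uv}^2=x_u^2x_v^2$ for all $u\ne v$, so $y$ lies on $S^\pm$, and
hence in $\Phi^\pm$. This map $\Phi\to\Phi^\pm$ is injective, and both
sets have $16$ elements.

Going round the triangle $j,r,s$ in the other direction would multiply
all of $y$ by $\pm1$, and so give the same point of $\PP^\pm$. The map
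therefore commutes with every permutation of the indices. It also
commutes with rescaling the $x_i$, and with applying a field
automorphism to the coordinates. So it commutes with Galois and with
$E[4]$, and is an isomorphism of torsors.

(ii) By Proposition~\ref{P:cover} the curves $\D_t^\pm$ are smooth with
constant Hilbert polynomial, so they form a smooth family over $U$. As
$E[4]$ acts on this family, the $\sigma_t^\pm$ are the fibres of a
single congruence over $U$. At $t=\infty$ the map $y_{ij}=x_ix_j$ is an
$E[4]$-equivariant isomorphism of covers $D\to\D_\infty^+$, so
$\sigma_\infty^+$ is the identity. Since $U$ is connected, every
$\sigma_t^+$ is direct.

We now compare the two signs, using $\iota$. For $j=2,3,4$, let
$P_j\in E[2]$ be the point that negates $x_1$ and $x_j$. Suppose $T$ has
$\tau=(12)(34)$. Then $2T\ne0$ acts by
$\diag(\gamma_1\gamma_2,\gamma_1\gamma_2,\gamma_3\gamma_4,\gamma_3\gamma_4)$,
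so $2T=P_2$. The permutation $\tau$ takes the list \eqref{coords} to
\[
(y_{21}:y_{43}:y_{24}:y_{31}:y_{23}:y_{14}).
\]
So the matrices of $T$ on $\PP^+$ and $\PP^-$ differ by
$\diag(-1,-1,-1,-1,1,1)$, which is the matrix of $P_4$. Permuting the
indices $2,3,4$ cyclically deals with the other double transpositions,
and for $T\in E[2]$ the two matrices agree. Therefore
\begin{equation}\label{omega}
\sigma_t^-(T)=\iota_*\,\sigma_t^+\bigl(T+\omega(2T)\bigr),
\end{equation}
where $\omega$ is the automorphism $P_2\mapsto P_4\mapsto P_3\mapsto P_2$
of $E[2]$. Having order $3$, it has trace $1$ in $\Z/2\Z$. So
$T\mapsto T+\omega(2T)$ has determinant $1+2\tr\omega=-1$ in $\Z/4\Z$.
Since $\iota_*\colon E_t^+\to E_t^-$ is an isomorphism of elliptic
curves over $K^\sep$, it preserves the Weil pairing. Hence $\sigma_t^-$
is reverse.

(iii) The family in (ii) gives a morphism $U\to Y_E^\pm(4)$, which
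extends to $\PP^1\to X_E^\pm(4)$. By Lemma~\ref{L:bracket}, the
cross-ratio $[12]_t[34]_t/([13]_t[24]_t)$ is a constant multiple of
$(q_{12}/q_{13})^2$. This is non-constant, of degree at most $4$. So the
$j$-invariant of $E_t^\pm$ is non-constant, of degree at most $24$. As
$X_E^\pm(4)$ has degree $24$ over the $j$-line, $\PP^1\to X_E^\pm(4)$ is
an isomorphism. The complement of $U$ has at most $6$ points and
contains the $6$ cusps, so $U$ corresponds to $Y_E^\pm(4)$.
\end{proof}

\begin{Remark}
The automorphism $1+2\omega$ in \eqref{omega} represents the non-trivial
central element of $\GL_2(\Z/4\Z)/\{\pm1\}$. So $\sigma_\infty^-$ is, up
to sign, the reverse congruence between $E$ and its twist by $\Delta$
that is found in \cite[Corollary 7.4]{BD} and chosen in
\cite[Remark 7.1]{BF}.
\end{Remark}

\section{The twisted Shioda modular surfaces}\label{S:surface}

\begin{Corollary}[Bruin--Fisher]\label{C:surface}
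The surface $S^\pm\subset\PP^5$ is a complete intersection of three
quadrics over $k$. Its singular points are the $16$ points of
$\Phi^\pm$, and all are ordinary double points. Blowing them up gives
$S^\pm_{E,\xi}(4)$.
\end{Corollary}

\begin{proof}
By Lemma~\ref{L:net}, $S^\pm$ is defined over $k$, and is the inverse
image of a plane under the finite map that squares the coordinates. So
it is a complete intersection. By \eqref{comb}, a point $y$ is singular
if and only if $(b_i-b_j)y_{ij}=0$ for all $i,j$, for some
$b_1,\dots,b_4$ that are not all equal. This says that the graph of $y$
is disconnected, that is, $y\in\Phi^\pm$. Near such a point, with
isolated vertex $i$, the quadrics $R_j$ and $R_r$ define a smooth
threefold with local coordinates $y_{ij},y_{ir},y_{is}$. As $R_i$ is a
non-degenerate quadratic form in these, we have an ordinary double
point. The blow-up $\widetilde S$ is thus smooth and geometrically
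connected, and its canonical class is trivial by adjunction.

The same local description shows that the products
$y_{12}y_{34}$, $y_{13}y_{42}$, $y_{14}y_{23}$, which have no common
zero on $S^\pm\setminus\Phi^\pm$, generate the ideal sheaf of
$\Phi^\pm$. So they define a morphism $\widetilde S\to\PP^2$. By
\eqref{fibre}, its fibre over $(q_{12}:q_{13}:q_{14})$ agrees with
$\D_t^\pm$ away from $\Phi^\pm$. The three polynomials $q_{1j}$ are
linearly independent, by Vandermonde's determinant, so they embed the
$t$-line as a conic. Infinitely many distinct curves $\D_t^\pm$ map into
this conic, and hence so does $\widetilde S$.

We obtain a fibration $\widetilde S\to\PP^1$ with generic fibre
$\D_t^\pm$. It is defined over $k$, since that fibre is defined over
$k(t)$. It is minimal, since the canonical class is trivial. By
Theorem~\ref{T:main} it is $S^\pm_{E,\xi}(4)\to X_E^\pm(4)$.
\end{proof}

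\begin{Remark}
In the direct case the algebras $F$ and $M$ can be removed from the
answer. Putting $p_{rs}=[rs]\,y_{ij}$ identifies $\PP^+$, over $k$, with
the space $\PP(\wedge^2F)$ of alternating matrices $P$. If $N_i$ is the
diagonal matrix of $Q_i$, then $\tr(N_iPN_iP)=-2[jr][rs][sj]\,R_i$. The
left hand side does not depend on the choice of coordinates on $\PP^3$.
So if $D$ is given, in any coordinates, by symmetric matrices $A_1$ and
$A_2$, then
\[
S^+\cong\{P=-P^T:\ \tr(A_1PA_1P)=\tr(A_1PA_2P)=\tr(A_2PA_2P)=0\}.
\]
\end{Remark}

\section{An example}\label{S:example}

Take $g(x)=x^4-4A$ and $\alpha=1$, so that $E$ is $y^2=x^3+Ax$. We
compute $S^-$. Let $\zeta^2=-1$ and $\theta_n=\zeta^{n-1}\theta$. Then
\[
R_1=\zeta\theta\bigl((1+\zeta)y_{12}^2-2y_{13}^2+(1-\zeta)y_{14}^2\bigr),
\]
and the other $R_i$ are its conjugates, up to sign. Evaluating a general
alternating polynomial in $\theta,\tilde\theta$ at
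$\tilde\theta=\zeta\theta$ and $\tilde\theta=-\theta$, we find
coordinates $w_1,\dots,w_6$ on $\PP^-$, defined over $k$, with
\begin{align*}
y_{12}&=2A\zeta w_6+(1-\zeta)w_2\theta+w_3\theta^2
+\tfrac12(1+\zeta)w_5\theta^3,\\
y_{13}&=w_1\theta-\tfrac12w_4\theta^3.
\end{align*}
Replacing $\zeta$ by $-\zeta$ in $y_{12}$ gives $y_{14}$. In
$R_1/(\zeta\theta)$ the coefficient of $\theta$ vanishes, and those of
$\theta^3$, $1$ and $\theta^2$ give
\[
S^-\colon\quad\left\{
\begin{aligned}
w_2w_3-Aw_5w_6&=0\\
w_1w_4+2w_2w_5+w_3^2-Aw_6^2&=0\\
w_1^2-2w_2^2+A(w_4^2+2w_5^2+4w_3w_6)&=0
\end{aligned}\right\}\subset\PP^5.
\]
These are the equations in \cite[Proposition 9.5]{BF}. It is shown there
that they have no solution over $\Q_p$ when $p\equiv5\pmod 8$ and
$v_p(A)$ is odd.

\begin{thebibliography}{99}

\bibitem{AKM}
S.~Y. An, S.~Y. Kim, D.~C. Marshall, S.~H. Marshall, W.~G. McCallum and
A.~R. Perlis, \emph{Jacobians of genus one curves}, J. Number Theory
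\textbf{90} (2001), 304--315.

\bibitem{BH}
W.~Barth and K.~Hulek, \emph{Projective models of Shioda modular
surfaces}, Manuscripta Math. \textbf{50} (1985), 73--132.

\bibitem{BD}
N.~Bruin and K.~Doerksen, \emph{The arithmetic of genus two curves with
$(4,4)$-split Jacobians}, Canad. J. Math. \textbf{63} (2011), 992--1024.

\bibitem{BF}
N.~Bruin and T.~Fisher, \emph{Visibility of $4$-covers of elliptic
curves}, Res. Number Theory \textbf{4} (2018); arXiv:1701.07528.
Numbering refers to the version of January 2017.

\bibitem{CFOSS}
J.~E. Cremona, T.~A. Fisher, C.~O'Neil, D.~Simon and M.~Stoll,
\emph{Explicit $n$-descent on elliptic curves, I. Algebra}, J. Reine
Angew. Math. \textbf{615} (2008), 121--155.

\bibitem{CM}
J.~E. Cremona and B.~Mazur, \emph{Visualizing elements in the
Shafarevich--Tate group}, Experiment. Math. \textbf{9} (2000), 13--28.

\bibitem{Hessian}
T.~Fisher, \emph{The Hessian of a genus one curve}, Proc. Lond. Math.
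Soc. (3) \textbf{104} (2012), 613--648.

\bibitem{Fisher2}
T.~Fisher, \emph{Visible $2$-torsion in the Tate--Shafarevich group of
an elliptic curve}, arXiv:2605.31488.

\bibitem{Hunt}
B.~Hunt, \emph{A gem of the modular universe}, arXiv:alg-geom/9503018.

\bibitem{KM}
N.~M. Katz and B.~Mazur, \emph{Arithmetic moduli of elliptic curves},
Ann. of Math. Stud. 108, Princeton University Press, 1985.

\bibitem{Mazur}
B.~Mazur, \emph{Visualizing elements of order three in the
Shafarevich--Tate group}, Asian J. Math. \textbf{3} (1999), 221--232.

\bibitem{MSS}
J.~R. Merriman, S.~Siksek and N.~P. Smart, \emph{Explicit $4$-descents
on an elliptic curve}, Acta Arith. \textbf{77} (1996), 385--404.

\bibitem{Naccarato}
F.~Naccarato, \emph{The arithmetic of critical values II: critical
elliptic curves}, arXiv:2608.29836.

\bibitem{Shimada}
I.~Shimada, \emph{The elliptic modular surface of level $4$ and its
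reduction modulo $3$}, arXiv:1806.05787.

\bibitem{Silverberg}
A.~Silverberg, \emph{Explicit families of elliptic curves with
prescribed mod $N$ representations}, in: Modular forms and Fermat's last
theorem, Springer, New York, 1997, 447--461.

\end{thebibliography}

\end{document}
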